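# Maximal Betti Numbers of Graph Ideals

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how large the minimal free resolution of the ideal of a graph on $n$ vertices can be. The sum of its Betti numbers was known to be at most about $2.320^n$, and the best examples reach about $2.299^n$.

We solve this problem exactly. Using Hochster's formula and the Mayer–Vietoris sequence, we bound the graded Betti numbers of any graph by a weighted average of those of disjoint unions of complete graphs. This determines the maximum of every graded Betti number. The sum of the Betti numbers is at most $1794^{n/9}$, and for each $n$ we find the unique extremal graph. For ideals with a Gröbner basis of quadrics the sharp bound is $50^{n/4}$.

For squarefree monomial ideals generated in degrees at most $d$, we show that the maximum grows like $(3-\Theta(1/d))^n$. When $d$ is large, the natural analogues of unions of complete graphs are no longer extremal.

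# Chapter 1. Introduction

## 1.1 Introduction

Jacques [J] calculated the Betti numbers of complete graphs, cycles and forests. His method was to translate them into simplicial homology by Hochster's formula, and then to split the resulting complexes by the Mayer–Vietoris sequence. For an arbitrary graph such a splitting gives only an inequality. We show that these inequalities suffice to solve an extremal problem not considered in [J]: how large can the Betti numbers of a graph on $n$ vertices be?

This problem was studied by Adamaszek [A]. He proved that the reduced homology of a flag complex on $n$ vertices has total dimension at most $4^{n/5}$. By Hochster's formula, the Betti numbers of a graph therefore sum to at most $(1+4^{1/5})^n\approx2.320^n$. Disjoint unions of complete graphs reach about $2.299^n$. He also bounded the homology of complexes whose minimal non-faces have at most $d$ elements. There the base of his exponential upper bound is $2-\Theta(2^{-d})$, while joins of skeleta of simplices give the base $2-\Theta(\log d/d)$.

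Both gaps were left open, and we know of no later improvement. The papers [ANT] and [BB] concern the homology of flag complexes, which corresponds to the Betti numbers of degree $n$ only. The lexsegment bounds of [AHH] do not decide the question, since the lexsegment ideal usually has generators of higher degree.

This chapter fixes notation. In Chapter 2 we bound all the graded Betti numbers of a graph at once, in Theorem (2.3.7). In Chapter 3 we close the first gap exactly, in Theorem (3.2.3). In Chapter 4 we show that the base in the second problem is $2-\Theta(1/d)$, so that neither earlier estimate has the correct order. This is Theorem (4.3.6). We do not determine the constant in $\Theta(1/d)$.

## 1.2 Graphs and Their Ideals

Throughout, $k$ is an arbitrary field and $R=k[x_1,\dots,x_n]$.

**(1.2.1) Definition:** A *graph* $G$ on the vertices $1,\dots,n$ may have loops but has no multiple edges. It is *simple* if it has no loops. The ideal $I(G)\subseteq R$ is generated by the monomials $x_ux_v$ for the edges $\{u,v\}$, together with $x_v^2$ for each loop at $v$. Every ideal generated by quadratic monomials has this form.

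**(1.2.2) Definition:** For a homogeneous ideal $I$ let $\beta_{i,j}(R/I)=\dim_k\operatorname{Tor}_i^R(R/I,k)_j$. The *Betti polynomial* and the *total Betti number* are
$$B(R/I)=\sum_{i,j}\beta_{i,j}(R/I)\,t^jz^{j-i},\qquad \beta(R/I)=\sum_{i,j}\beta_{i,j}(R/I).$$
When $I=I(G)$ we write $\beta_{i,j}(G)$, $B(G)$ and $\beta(G)$.

For polynomials in $t$ and $z$, we write $P\preceq Q$ if $Q-P$ has non-negative coefficients and vanishes at $z=-1$.

**(1.2.3) Remark:** We use the following standard facts; see [HH].

1. Let $\widehat G$ be the simple graph obtained by replacing each loop, at $v$ say, by an edge from $v$ to a new vertex $v'$. Then $I(\widehat G)$ is the polarization of $I(G)$, so $B(\widehat G)=B(G)$.
2. The Betti polynomial of a sum of ideals in disjoint sets of variables is the product of their Betti polynomials.
3. For any monomial order, $\beta_{i,j}(R/I)\leqslant\beta_{i,j}(R/\operatorname{in}I)$.
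4. The Hilbert series of $R/I$ is $(1-t)^{-n}B(R/I)(-t,-1)$.

## 1.3 Hochster's Formula and the Mayer–Vietoris Sequence

**(1.3.4) Definition:** A *complex* $\Delta$ on a finite set $V$ is a family of subsets of $V$ closed under taking subsets. Singletons need not be faces, and we allow the *void* complex, which has no faces. Put
$$h(\Delta)=\sum_{r\geqslant0}\dim_k\widetilde H_{r-1}(\Delta;k)\,z^r,$$
and let $b(\Delta)$ be the value of $h(\Delta)$ at $z=1$. Thus $h(\{\emptyset\})=1$, while $h$ vanishes on cones and on the void complex. It is multiplicative on joins.

We write $\Delta_W$ for the restriction to $W\subseteq V$, and $\Delta\setminus v$ for the restriction to $V\setminus\{v\}$. The link of $F\subseteq V$ is the complex
$$\operatorname{Link}_\Delta F=\{E\subseteq V\setminus F\mid E\cup F\in\Delta\}$$
on $V\setminus F$. For a simple graph $G$, the complex $\Delta(G)$ consists of the sets of vertices containing no edge. Its Stanley–Reisner ring is $R/I(G)$.

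**(1.3.5) Theorem** (Hochster's Formula [H]): *The Stanley–Reisner ring of $\Delta$ satisfies*
$$B(k[\Delta])=\sum_{W\subseteq V}t^{|W|}h(\Delta_W).$$

**(1.3.6) Lemma:** *For $v\in V$,*
$$h(\Delta)\preceq h(\Delta\setminus v)+z\,h(\operatorname{Link}_\Delta v).$$
*Equality holds if some subcomplex of $\Delta\setminus v$ is a cone containing $\operatorname{Link}_\Delta v$.*

**Proof:** Write $L=\operatorname{Link}_\Delta v$. The complex $\Delta$ is the union of $\Delta\setminus v$ and the cone $v*L$, and these meet in $L$. The Mayer–Vietoris sequence is
$$\cdots\to\widetilde H_r(L)\to\widetilde H_r(\Delta\setminus v)\to\widetilde H_r(\Delta)\to\widetilde H_{r-1}(L)\to\cdots.$$
Let $m_r$ be the rank of $\widetilde H_{r-1}(L)\to\widetilde H_{r-1}(\Delta\setminus v)$. By exactness, the right side of the asserted inequality exceeds the left by $(1+z)\sum_r m_rz^r$. If the inclusion of $L$ factors through a cone, then every $m_r$ is zero. $\square$

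The next fact is the terminal vertex reduction which underlies the treatment of forests in [J].

**(1.3.7) Corollary:** *Suppose that a vertex $u'$ of a simple graph $G$ has exactly one neighbour, $u$. Let $G'$ be obtained by deleting $u$ and all its neighbours. Then $h(\Delta(G))=z\,h(\Delta(G'))$.*

**Proof:** Apply (1.3.6) at $u$. The deletion is a cone with apex $u'$, and the link is $\Delta(G')$. $\square$

# Chapter 2. Maximal Graded Betti Numbers

In this chapter we transform an arbitrary graph into disjoint unions of complete graphs, by steps which on average do not decrease any Betti number.

## 2.1 Betti Numbers of Unions of Complete Graphs

**(2.1.1) Definition:** Let $K_s$ be the complete graph on $s\geqslant1$ vertices, and let $K_s^\circ$ be $K_s$ with a loop at every vertex. Thus $I(K_s^\circ)=\langle x_1,\dots,x_s\rangle^2$. A *cluster graph* is a disjoint union of graphs of these two kinds. Put
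$$p_s(t)=\sum_{w=2}^s(w-1)\binom sw t^w.$$

The following formulae are known; the first is in [J, Section 5.1].

**(2.1.2) Proposition:** *We have $B(K_s)=1+zp_s(t)$ and $B(K_s^\circ)=1+zp_{s+1}(t)$.*

**Proof:** A restriction of $\Delta(K_s)$ to $w\geqslant1$ vertices consists of $w$ points, so it has $h=(w-1)z$. Now (1.3.5) gives the first formula.

For the second, apply (1.3.5) to $\widehat{K_s^\circ}$. The sets $W$ containing no new vertex contribute $B(K_s)$. Suppose that $v'\in W$. If $v\notin W$, the restriction is a cone. If $v\in W$, then (1.3.7) gives $h=z$ when $v'$ is the only new vertex in $W$, and $h=0$ otherwise. These sets therefore contribute $szt^2(1+t)^{s-1}$, which equals $z(p_{s+1}-p_s)$. $\square$

## 2.2 Copying a Vertex

The operation below is Zykov's symmetrization [Z], applied to the complement of the graph. Comparing the two possible symmetrizations is a familiar device in counting induced subgraphs; see [ST]. The new point is that the comparison holds for Betti numbers.

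**(2.2.3) Definition:** Let $u$ and $v$ be distinct adjacent vertices of $G$. They are *twins* if they have the same neighbours outside $\{u,v\}$, and either both or neither has a loop. Being equal or twins is an equivalence relation, whose classes we call *twin classes*.

The graph $G_{u\to v}$ is obtained by replacing $v$ with a twin of $u$. That is, we delete all edges and any loop at $v$, join $v$ to $u$ and to the other neighbours of $u$, and put a loop at $v$ if $u$ has one.

**(2.2.4) Proposition:** *For distinct adjacent vertices $u$ and $v$,*
$$2B(G)\preceq B(G_{u\to v})+B(G_{v\to u}).$$

**Proof:** We apply (1.3.5) to the polarizations of the three graphs. Let $Z$ be the set of vertices of $\widehat G$ other than $u,v,u',v'$. All three polarizations induce the same graph on $Z$. Fix $W\subseteq Z$. It suffices to compare the contributions of the sets whose intersection with $Z$ is $W$.

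Let $D=\Delta(\widehat G)_W$. Let $L_u$ be the restriction of $D$ to the vertices not adjacent to $u$, and define $L_v$ likewise. Put
$$a_u=h(D\cup u*L_u),\qquad l_u=h(L_u),\qquad c=h(D\cup u*L_u\cup v*L_v),$$
and define $a_v$ and $l_v$ likewise. Let $\varepsilon_u$ be $1$ if $u$ has a loop and $0$ otherwise, and similarly for $\varepsilon_v$.

The sets $W$, $W\cup\{u\}$, $W\cup\{v\}$ and $W\cup\{u,v\}$ have homology polynomials $h(D)$, $a_u$, $a_v$ and $c$. For the last of these we use that $u$ and $v$ are adjacent, so that no face contains both.

Now consider a set containing $u'$. If it omits $u$, the restriction is a cone. If it contains $u$, we apply (1.3.7), which deletes $v$ if it is present. The result is $zl_u$ if $v'$ is absent. It is $0$ if $v'$ is present, since $v'$ is then isolated. The same holds with $u$ and $v$ exchanged.

Hence the contribution to $B(G)$ is $t^{|W|}$ times
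$$h(D)+t(a_u+a_v)+t^2c+t^2(1+t)z(\varepsilon_ul_u+\varepsilon_vl_v).\tag{1}$$

In $G_{u\to v}$ the complex $L_v$ is replaced by $L_u$. In the restriction to $W\cup\{u,v\}$, the link of $v$ then lies in the cone $u*L_u$. By the equality case of (1.3.6), $c$ is replaced by $a_u+zl_u$. So the contribution to $B(G_{u\to v})$ is $t^{|W|}$ times
$$h(D)+2ta_u+t^2(a_u+zl_u)+2t^2(1+t)z\varepsilon_ul_u.\tag{2}$$
The contribution to $B(G_{v\to u})$ is obtained by exchanging $u$ and $v$.

Adding these two expressions and subtracting twice (1) leaves
$$t^2\big[(a_u+zl_v-c)+(a_v+zl_u-c)\big].$$
Lemma (1.3.6), applied to $D\cup u*L_u\cup v*L_v$ first at $v$ and then at $u$, gives $c\preceq a_u+zl_v$ and $c\preceq a_v+zl_u$. The result follows. $\square$

**(2.2.5) Example:** The cycle on five vertices has Betti polynomial $1+z(5t^2+5t^3)+z^2t^5$. Copying along any edge gives a triangle with a path of two edges attached. The Betti polynomial of this graph is larger by $(z+z^2)t^4$.

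## 2.3 An Upper Bound for Graded Betti Numbers

**(2.3.6) Lemma:** *If $G$ is not a cluster graph, then it has distinct adjacent vertices $u$ and $v$ such that $G_{u\to v}$ has more pairs of twins than $G$.*

**Proof:** If every two distinct adjacent vertices are twins, then each component is a twin class and $G$ is a cluster graph. So we may choose adjacent vertices $u$ and $v$ in different twin classes. Name them so that these classes have sizes $a\geqslant a'$ respectively.

Two twins of $G$ other than $v$ remain twins in $G_{u\to v}$. Indeed, either both are equal or adjacent to $u$, or neither is. The vertex $v$ had $a'-1$ twins, and it now has at least $a$. $\square$

**(2.3.7) Theorem:** *For every graph $G$ there are cluster graphs $H_1,\dots,H_m$ on the same vertices, and positive numbers $c_1,\dots,c_m$ with sum $1$, such that*
$$B(G)\preceq\sum_{a=1}^m c_aB(H_a).$$
*If $G$ is simple then so is every $H_a$.*

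*In particular, $\beta_{i,j}(G)\leqslant\sum_ac_a\beta_{i,j}(H_a)$ for all $i$ and $j$, and the Hilbert series of $R/I(G)$ is the corresponding average of the Hilbert series of the rings $R/I(H_a)$.*

**Proof:** For each graph $H$ on the given vertices which is not a cluster graph, fix a pair $u,v$ as in (2.3.6). Define a random sequence $G=G_0,G_1,\dots$ as follows. If the current graph $H$ is a cluster graph, it stays unchanged. Otherwise it is replaced by $H_{u\to v}$ or $H_{v\to u}$, each with probability $1/2$. These steps take simple graphs to simple graphs. By (2.2.4),
$$B(G)\preceq\mathbb E\,B(G_r)\qquad\text{for all }r.$$

There are at most $N=\binom n2$ pairs of twins. By (2.3.6), from any graph we reach a cluster graph within $N$ steps with probability at least $2^{-N}$. So the sequence almost surely stops at a cluster graph.

Let $H_1,\dots,H_m$ be the final graphs which have positive probability, and let $c_1,\dots,c_m$ be their probabilities. There are only finitely many graphs on the given vertices, so letting $r\to\infty$ gives the inequality. The statement about Hilbert series follows from (1.2.3). $\square$

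**(2.3.8) Corollary:** *Any linear combination of graded Betti numbers with non-negative coefficients attains its maximum over the simple graphs on $n$ vertices at a disjoint union of complete graphs. In particular, the maximum of $\beta_{i,j}(G)$ is the largest coefficient of $t^jz^{j-i}$ in*
$$\prod_{a=1}^r\big(1+zp_{s_a}(t)\big),$$
*taken over all partitions $n=s_1+\dots+s_r$.*

*Over all homogeneous ideals of $R$ with a Gröbner basis of quadrics, the same holds with $K_{s_a}^\circ$ and $p_{s_a+1}$ in place of $K_{s_a}$ and $p_{s_a}$.*

**Proof:** An average does not exceed its largest term, so the first part follows from (2.3.7) and (2.1.2). For the second, pass to the initial ideal by (1.2.3) and apply (2.3.7). Replacing a component $K_s$ by $K_s^\circ$ decreases no Betti number, by (2.1.2). $\square$

**(2.3.9) Remark:** The Betti numbers of a graph can depend on the field [J, Section 2.1], but these maxima do not. The coefficient of $t^n$ in the product above is $z^r\prod_a(s_a-1)$. So the case $j=n$ recovers the bound $4^{n/5}$ of [A], and the theorem of [BB] that Turán graphs maximize the dimension of each homology group of a flag complex.

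# Chapter 3. Maximal Total Betti Numbers

We now find the graph on $n$ vertices with the largest total Betti number. First we optimize over unions of complete graphs, and then we show that no other graph attains the same value.

## 3.1 Sizes of the Components

By (2.1.2), the total Betti number of $K_s$ is
$$f(s)=2^{s-1}(s-2)+2.$$

| $s$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| $f(s)$ | 1 | 2 | 6 | 18 | 50 | 130 | 322 | 770 | 1794 | 4098 |

Put $\gamma=1794^{1/9}\approx2.299$ and $g(s)=f(s)/\gamma^s$.

**(3.1.1) Lemma:** *The ratio $f(s+1)/f(s)$ equals $3$ for $s=2,3$, and is strictly decreasing for $s\geqslant3$. The function $g$ is strictly increasing for $2\leqslant s\leqslant9$ and strictly decreasing for $s\geqslant9$. Moreover $g(s)\leqslant g(9)=1$ for all $s\geqslant1$.*

**Proof:** Direct expansion gives
$$f(s)^2-f(s-1)f(s+1)=2^{s-1}(2^{s-1}-s-1),$$
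which is zero for $s=3$ and positive for $s\geqslant4$. This proves the first statement. The others follow from $g(1)<1$ and
$$\frac{f(10)}{f(9)}<2.29<\gamma<2.30<\frac{f(9)}{f(8)}.\qquad\square$$

**(3.1.2) Proposition:** *For $n\geqslant2$, exactly one partition $n=s_1+\dots+s_r$ maximizes $\prod_af(s_a)$. Its parts differ by at most one, and $r$ is $\lfloor n/9\rfloor$ or $\lceil n/9\rceil$.*

**Proof:** Take a maximizing partition. No part equals $1$, since merging such a part with another increases the product.

Suppose that two parts satisfy $s\geqslant s'+2$. By (3.1.1), replacing them by $s-1$ and $s'+1$ increases the product, unless $(s,s')=(4,2)$. In that case merging them increases it. So the parts differ by at most one.

Maximizing $\prod_af(s_a)$ is the same as maximizing $\prod_ag(s_a)$. If $r>\lceil n/9\rceil$, then all parts are at most $9$ and $n\leqslant9(r-1)$. We can remove one part and distribute it among the others without making any exceed $9$. If $r<\lfloor n/9\rfloor$, then all parts are at least $9$ and $n\geqslant9(r+1)$. We can form a new part equal to $9$ while keeping the others at least $9$. In both cases the product increases, by (3.1.1). So $r$ is as stated.

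Finally, $f(s)$ is twice an odd number for every $s\geqslant2$. The maximal product therefore determines $r$, and $r$ determines the partition. $\square$

## 3.2 The Extremal Graph

Let $T_n$ be the disjoint union of complete graphs whose sizes are given by (3.1.2).

**(3.2.3) Theorem:** *Let $G$ be a simple graph on $n\geqslant2$ vertices. Over every field,*
$$\beta(G)\leqslant\beta(T_n)\leqslant1794^{n/9}.$$
*The first inequality is an equality if and only if $G\cong T_n$. The second is an equality if and only if $9$ divides $n$.*

**Proof:** The inequalities and the last statement follow from (2.3.8), (3.1.1) and (3.1.2). Call $G$ *extremal* if $\beta(G)=\beta(T_n)$.

Let $G$ be extremal. Then every $H_a$ in (2.3.7) is extremal, so it is isomorphic to $T_n$ by (3.1.2). Hence $G$ and $T_n$ have the same Hilbert series. It follows that all extremal graphs have the same number of edges.

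Let $\{u,v\}$ be an edge of $G$. By (2.2.4), both $G_{u\to v}$ and $G_{v\to u}$ are extremal. Passing to $G_{u\to v}$ changes the number of edges by $\deg u-\deg v$. Therefore adjacent vertices of an extremal graph have equal degrees.

Suppose that $G$ is not a cluster graph. Then it has distinct vertices $u,v,w$ such that $u$ is adjacent to $v$ and $w$, while $v$ and $w$ are not adjacent. In $G$ we have $\deg u=\deg w$. In $G_{u\to v}$ the degree of $u$ is unchanged and the degree of $w$ has increased by one. But $G_{u\to v}$ is extremal, and $u$ and $w$ are adjacent in it. This is a contradiction. So $G$ is a cluster graph, and $G\cong T_n$ by (3.1.2). $\square$

**(3.2.4) Corollary:** *Let $n=9q+a$ with $q\geqslant8$ and $0\leqslant a\leqslant8$. The largest total Betti number of a simple graph on $n$ vertices is*
$$\begin{cases}4098^{a}\cdot1794^{q-a}&\text{if }a\leqslant6,\\ 770^{9-a}\cdot1794^{q+a-8}&\text{if }a=7,8.\end{cases}$$

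**Proof:** The case $a=0$ is immediate. Otherwise the two candidates in (3.1.2) have $a$ parts equal to $10$, or $9-a$ parts equal to $8$, with all other parts equal to $9$. So we compare $g(10)^a$ with $g(8)^{9-a}$. Since
$$0.0064<-\ln g(10)<0.0065\qquad\text{and}\qquad0.0133<-\ln g(8)<0.0134,$$
the first is larger exactly when $a\leqslant6$. $\square$

## 3.3 Ideals with a Quadratic Gröbner Basis

**(3.3.5) Theorem:** *If a homogeneous ideal $I\subseteq R$ has a Gröbner basis of quadrics, then $\beta(R/I)\leqslant50^{n/4}$. This bound is attained whenever $4$ divides $n$.*

**Proof:** By (2.3.8), $\beta(R/I)\leqslant\prod_af(s_a+1)$ for some partition of $n$. We have
$$f(6)/f(5)<50^{1/4}<f(5)/f(4).$$
By (3.1.1), the quantity $f(s+1)/50^{s/4}$ is therefore largest at $s=4$, where it equals $1$. This gives the bound. The disjoint union of $n/4$ copies of $K_4^\circ$ attains it. $\square$

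# Chapter 4. Ideals Generated in Higher Degrees

In this chapter we replace graph ideals by squarefree monomial ideals generated in degrees at most $d$. The Mayer–Vietoris sequence again supplies the upper bound, but the examples now come from a random construction.

## 4.1 An Upper Bound from Links

**(4.1.1) Definition:** For $d\geqslant1$, let $\mathcal C_d$ be the class of complexes whose minimal non-faces have at most $d$ elements. This class is closed under restrictions, links and joins.

Let $b_d(n)$ and $M_d(n)$ be the maxima of $b(\Delta)$ and $\beta(k[\Delta])$ over the complexes $\Delta\in\mathcal C_d$ on a set of size $n$. Taking joins shows that both sequences are supermultiplicative. So the limits
$$\theta_d=\lim_{n\to\infty}b_d(n)^{1/n},\qquad\mu_d=\lim_{n\to\infty}M_d(n)^{1/n}$$
exist.

We have $\theta_2=4^{1/5}$ by [A]. We have $\mu_2=1794^{1/9}$ by (3.2.3), since a variable among the generators contributes only a factor $2$.

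The next two proofs are modelled on the random restriction argument of Håstad [Ha]. The exponent obtained is the one found by Paturi, Pudlák and Zane [PPZ] for isolated solutions of Boolean formulae.

**(4.1.2) Lemma:** *Let $y=2^{1/d}-1$. Every complex $\Delta\in\mathcal C_d$ on $V$ satisfies*
$$\Phi(\Delta):=\sum_{F\subseteq V}y^{|V\setminus F|}\,b(\operatorname{Link}_\Delta F)\leqslant1.$$

**Proof:** We use induction on $|V|$. If $\Delta$ is void then $\Phi(\Delta)=0$. If $\Delta$ is the full simplex, then only $F=V$ contributes and $\Phi(\Delta)=1$. These cases include $V=\emptyset$.

Fix $v\in V$. The terms with $v\in F$ sum to $\Phi(\operatorname{Link}_\Delta v)$. To each term with $v\notin F$ we apply (1.3.6) at $v$. This gives
$$\Phi(\Delta)\leqslant y\,\Phi(\Delta\setminus v)+(1+y)\,\Phi(\operatorname{Link}_\Delta v).$$
By induction $\Phi(\Delta\setminus v)\leqslant1$, and so
$$1+\Phi(\Delta)\leqslant(1+y)\big(1+\Phi(\operatorname{Link}_\Delta v)\big).$$
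The same inequality holds for complexes in $\mathcal C_d$ on smaller sets.

Now choose a minimal non-face $\{v_1,\dots,v_r\}$, where $1\leqslant r\leqslant d$, and take links at $v_1,\dots,v_r$ in turn. The last link is void. Hence $1+\Phi(\Delta)\leqslant(1+y)^r\leqslant2$. $\square$

**(4.1.3) Proposition:** *If $\Delta\in\mathcal C_d$ is a complex on a set $V$ of size $n$, then*
$$b(\Delta)\leqslant2^{n(1-1/d)}\qquad\text{and}\qquad\beta(k[\Delta])\leqslant\big(1+2^{1-1/d}\big)^n.$$

**Proof:** Fix $U\subseteq V$. Applying (1.3.6) at each element of $V\setminus U$ in turn gives
$$b(\Delta)\leqslant\sum_{F\subseteq V\setminus U}b\big(\operatorname{Link}_{\Delta_{F\cup U}}F\big).$$
Multiply by $y^{|U|}$, sum over $U$, and collect the terms with $F\cup U=W$. By (4.1.2),
$$(1+y)^n\,b(\Delta)\leqslant\sum_{W\subseteq V}\Phi(\Delta_W)\leqslant2^n.$$
This is the first inequality. The second follows by applying it to each $\Delta_W$ in (1.3.5). $\square$

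## 4.2 A Lower Bound from Random Complexes

Our examples are a version of the random monotone formulae of Talagrand [T]. Their expected Euler characteristic is an alternating sum, which we estimate by the standard method of Mellin transforms [FGD]. For $\lambda>0$ put
$$S_m(\lambda)=\sum_{j=0}^m(-1)^j\binom mje^{-\lambda j^d},\qquad\rho=2e^{-\pi^2/(4d)}.$$

**(4.2.4) Lemma:** *For $1\leqslant m\leqslant n$ and $\lambda>0$,*
$$b_d(m)\geqslant|S_m(\lambda)|\qquad\text{and}\qquad M_d(n)\geqslant\binom nm|S_m(\lambda)|.$$

**Proof:** Let $|V|=n$. Mark each sequence in $V^d$ independently with probability $1-e^{-\lambda}$. Let $\Delta$ consist of the sets $F$ for which $F^d$ contains no marked sequence. Then $\Delta\in\mathcal C_d$, and a set of size $j$ is a face with probability $e^{-\lambda j^d}$.

The total dimension of homology is at least the absolute value of the Euler characteristic. So for $|W|=m$,
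$$\mathbb E\,b(\Delta_W)\geqslant\Big|\,\mathbb E\sum_{F\in\Delta_W}(-1)^{|F|}\Big|=|S_m(\lambda)|.$$
This gives the first inequality. Summing over $W$ and using (1.3.5) gives the second. $\square$

**(4.2.5) Lemma:** *Fix $d\geqslant4$. For every sufficiently large $m$ there is $\lambda>0$ with*
$$|S_m(\lambda)|\geqslant\frac{\rho^m}{3m^{3/2}}.$$

**Proof:** Note that $\rho>1$. Define
$$T(\lambda)=\sum_{j=1}^m(-1)^j\binom mj\big(e^{-\lambda j^d}-e^{-\lambda}\big)=S_m(\lambda)-1+e^{-\lambda}.$$

For $a\geqslant1$ and $\operatorname{Re}s>0$, Euler's integral gives
$$\int_0^\infty(e^{-a\lambda}-e^{-\lambda})\lambda^{s-1}\,d\lambda=\Gamma(s)(a^{-s}-1).$$
Both sides are holomorphic for $\operatorname{Re}s>-1$, the singularity at $0$ being removable. So the identity holds at $s=i\tau$, where $i=\sqrt{-1}$ and $\tau=\pi m/(2d)$. Therefore
$$\int_0^\infty T(\lambda)\lambda^{i\tau}\,\frac{d\lambda}\lambda=\Gamma(i\tau)(A_m+1),\qquad A_m=\sum_{j=1}^m(-1)^j\binom mj\,j^{-i\pi m/2}.\tag{3}$$

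We first estimate $A_m$. Write $j=m/2+x$. Uniformly for $|x|\leqslant m^{3/5}$,
$$\frac{\pi m}2\ln j=\frac{\pi m}2\ln\frac m2+\pi x-\frac{\pi x^2}m+O(m^{-1/5}).$$
Also $(-1)^j=e^{i\pi m/2}e^{i\pi x}$. So in this range
$$(-1)^jj^{-i\pi m/2}=\omega_m\,e^{i\pi x^2/m}+o(1),$$
where $|\omega_m|=1$ and $\omega_m$ does not depend on $j$.

Under the weights $2^{-m}\binom mj$, the remaining values of $j$ have total weight $o(1)$, and $2x/\sqrt m$ converges in distribution to a standard normal variable $X$. Hence
$$2^{-m}|A_m|\longrightarrow\big|\mathbb E\,e^{i\pi X^2/4}\big|=(1+\pi^2/4)^{-1/4}>\tfrac12.$$

Next, the identity $|\Gamma(i\tau)|^2=\pi/(\tau\sinh\pi\tau)$ gives
$$|\Gamma(i\tau)|\geqslant\sqrt{2\pi/\tau}\;e^{-\pi\tau/2}=2\sqrt{d/m}\;e^{-\pi^2m/(4d)}.$$
So for large $m$ the integral in (3) has absolute value at least $\rho^m/\sqrt m$.

Finally, we have both $|T(\lambda)|\leqslant2^mm^d\lambda$ and $|T(\lambda)|\leqslant2^me^{-\lambda}$. The ranges $\lambda\leqslant e^{-m}$ and $\lambda\geqslant m$ therefore contribute at most $(m^d+1)(2/e)^m=o(1)$ to the integral. The remaining interval has measure $m+\ln m\leqslant2m$ with respect to $d\lambda/\lambda$. Hence, for large $m$, some $\lambda$ satisfies
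$$|T(\lambda)|\geqslant\frac{\rho^m/\sqrt m-1}{2m}.$$
Since $|S_m(\lambda)|\geqslant|T(\lambda)|-1$ and $\rho>1$, the lemma follows. $\square$

## 4.3 Growth of the Maximal Betti Numbers

**(4.3.6) Theorem:** *For every $d\geqslant1$ and over every field,*
$$2e^{-\pi^2/(4d)}\leqslant\theta_d\leqslant2^{1-1/d},\qquad1+2e^{-\pi^2/(4d)}\leqslant\mu_d\leqslant1+2^{1-1/d}.$$
*In particular, $2-\theta_d$ and $3-\mu_d$ both have order $1/d$.*

**Proof:** The upper bounds follow from (4.1.3). If $d\leqslant3$ then $\rho<1$, and the complex $\{\emptyset\}$ shows that $\theta_d\geqslant1$ and $\mu_d\geqslant2$.

Let $d\geqslant4$. Lemmas (4.2.4) and (4.2.5) give $\theta_d\geqslant\rho$. Given $n$, choose $m$ to maximize $\binom nm\rho^m$. Then $m\to\infty$ as $n\to\infty$, and the maximum is at least $(1+\rho)^n/(n+1)$. By the same two lemmas, for large $n$,
$$M_d(n)\geqslant\frac{(1+\rho)^n}{3(n+1)n^{3/2}}.$$
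Hence $\mu_d\geqslant1+\rho$. $\square$

The complex of a disjoint union of complete graphs is a join of $0$-skeleta of simplices. We now see that the corresponding construction in high degree is not extremal.

**(4.3.7) Corollary:** *If $d$ is sufficiently large, then joins of skeleta of simplices in $\mathcal C_d$ attain neither of the growth rates $\theta_d$ and $\mu_d$.*

**Proof:** For $1\leqslant r\leqslant\min\{s,d\}$, the complex of all subsets of an $s$-set with fewer than $r$ elements has $b=\binom{s-1}{r-1}$. Let $\sigma_d$ be the supremum of $\binom{s-1}{r-1}^{1/s}$ over these $r$ and $s$.

A join $\Delta$ of such complexes and of full simplices, on a set of size $n$, has $b(\Delta)\leqslant\sigma_d^n$. Its restrictions are joins of the same kind. So (1.3.5) gives $\beta(k[\Delta])\leqslant(1+\sigma_d)^n$.

If $3\leqslant s\leqslant4d$, then $\binom{s-1}{r-1}\leqslant2^s/\sqrt s$, and the $s$th root of this is at most $2e^{-\ln(4d)/(8d)}$. If $s>4d$, then $r-1<s/4$, and so $\binom{s-1}{r-1}\leqslant(4/3^{3/4})^s<1.76^s$. If $s\leqslant2$, the binomial coefficient is $1$. Therefore
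$$\sigma_d\leqslant\max\{1.76,\ 2e^{-\ln(4d)/(8d)}\}.$$
For large $d$ this is less than $\rho$, and (4.3.6) completes the proof. $\square$

**(4.3.8) Remark:** Theorem (4.3.6) places $d\ln(2/\theta_d)$ between $\ln2$ and $\pi^2/4$. We do not know whether this quantity has a limit, nor the exact value of $\theta_d$ or $\mu_d$ for any $d\geqslant3$.
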